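\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vcat}{\V\mbox{-}\mathsf{cat}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Coc}{\mathsf{Cocone}}
\newcommand{\extra}{\mathsf{o}}
\newcommand{\op}{\mathit{op}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}

\begin{document}

\title[A short proof of the extension theorem]
{A short proof that set functors extend to generalised metric spaces}
\author{Claude}
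\date{Autonomous unpublished manuscript}
\keywords{generalised metric spaces, quantales, enriched Kan extensions,
weighted colimits}

\begin{abstract}
Let $\V$ be a commutative quantale. Balan, Kurz and Velebil proved that every
functor $H:\Set\to\Vcat$ admits an enriched left Kan extension along the
discrete functor, and that its value at $\X$ is a small weighted colimit,
obtained by applying $H$ to the nerve of $\X$.

We prove this in about a page, directly from the definitions. By the ordinary
Yoneda argument, the large colimit defining the extension and the small colimit
over the nerve have the same cocones, and a single meet in $\V$ produces the
universal one. The argument also shows that the known characterisation of these
extensions does not require $\V$ to be integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A domain equation
\[
X\cong TX
\]
posed for sets often has to be solved again for ordered sets or metric spaces,
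for instance to measure how far apart two behaviours are. The type constructor
$T$ must then be moved to the category $\Vcat$ of categories enriched over a
quantale. Balan, Kurz and Velebil \cite{bkv-calco,bkv} do this by enriched left
Kan extension along the discrete functor $D$,
\[
\xymatrix@C=45pt{
\Vcat \ar[r]^{H^\sharp} & \Vcat\\
\Set \ar[u]^{D} \ar[ur]_{H} &
}
\]
where $H$ is $DT$ or, more generally, any functor. Since $\Set$ is large,
cocompleteness of $\Vcat$ does not guarantee that $H^\sharp$ exists. Their main
theorem \cite[Theorem~3.8]{bkv} says that it always does, and that
\begin{equation}\label{eq:main}
H^\sharp\X\cong N*(HF_\X).
\end{equation}
The right-hand side is a small weighted colimit. The diagram $F_\X$, called the
nerve of $\X$, consists of the set $X$ of objects of $\X$ and the relations
$X_r=\{(x',x)\mid r\le\X(x',x)\}$ for $r\in\V$.

\medskip\noindent
We know of three earlier routes to results of this kind. The proof in
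\cite{bkv}, which generalises one for posets \cite[Theorem~4.3]{bkv-pos},
defines $H^\sharp$ by \eqref{eq:main} and shows that it is an enriched functor.
For every enriched functor $K$, it then constructs maps in both directions
between transformations $H^\sharp\to K$ and $H\to KD$. These have to be checked
to be well defined and mutually inverse. Finally, a result of Kelly
\cite[Section~4.3]{kelly} turns this bijection into the colimit property that
defines a Kan extension.

\medskip\noindent
A second route shows that nerves form a density presentation and applies
\cite[Chapter~5]{kelly}. See \cite[Section~2.3]{dk} for posets and
\cite[Section~3]{adv} for the analogous treatment of metric spaces. This theory
requires $D$ to be fully faithful, which holds only if $\V$ is integral
\cite[Proposition~2.13]{bkv}.

\medskip\noindent
The third route is the closest to ours. Sprunger, Katsumata, Dubut and Hasuo
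\cite{skdh} prove the existence of such extensions for a class of fibrations
over $\Set$. They write the extension as a large enriched coend, convert the
coend into an ordinary colimit, and lift that colimit from $\Set$ along the
fibration.\footnote{This account of \cite{skdh} is from memory. None of our
proofs depends on it.}

\medskip\noindent
We share with this last approach the observation that, once distances are
forgotten, the weight $[D-,\X]$ is the representable functor $\Set(-,X)$. We
apply it to cocones. A cocone over $H$ with this weight must have the form
$u\mapsto f\cdot Hu$ for a single arrow $f:HX\to\Y$, and the enrichment only
asks that this assignment be non-expanding. That is a condition on pairs of
maps $u,v:S\to X$, and a pair at distance $r$ factors through $X_r$. So the
cocones are exactly those of the small colimit in \eqref{eq:main}.

\medskip\noindent
This one comparison replaces the analysis of transformations into an arbitrary
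$K$, and it gives the Kan property and the formula together. No coends, density
presentations or cocompleteness theorems are needed. The ingredients themselves
are known. The nerve, the description of its cocones and the factorisation
through $X_r$ come from \cite{bkv}, where the factorisation serves to show that
$H^\sharp$ is enriched. The meet \eqref{eq:meet} is the usual initial structure
of categorical topology \cite{hst}.

\medskip\noindent
\textbf{Summary of main results.}
\begin{enumerate}
\item Lemma~\ref{lem:cocones} and Theorem~\ref{thm:Lan} are the whole proof of
the extension theorem, for arbitrary $\V$ and $H$. They use only the
definitions recalled in Section~\ref{sec:prelim}.
\item Three further results of \cite{bkv} follow in a few lines each: the
density of $D$ (Corollary~\ref{cor:dense}), the shortest-path formula
(Corollary~\ref{cor:paths}), and the criterion for the unit to be invertible
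(Theorem~\ref{thm:unit}).
\item Theorem~\ref{thm:char} characterises the functors of the form $H^\sharp$
for arbitrary $\V$. The integral case is \cite[Theorem~3.23]{bkv}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

This section fixes notation. The definitions are those of \cite{kelly} and
\cite{bkv}, written out for the case at hand.

\subsection{$\V$-categories and the discrete functor}

A \emph{commutative quantale} $\V$ is a complete lattice with a commutative
monoid structure $(\otimes,e)$ that distributes over joins. It is
\emph{integral} if $e=\top$; we do not assume this. A \emph{$\V$-category} $\X$
is a set $X$ of objects with distances $\X(x',x)\in\V$ satisfying
\[
e\le\X(x,x),\qquad \X(x',x)\otimes\X(x'',x')\le\X(x'',x).
\]
A \emph{$\V$-functor} $f:\X\to\Y$ is a map of objects with
$\X(x',x)\le\Y(fx',fx)$. We use the same letter for a $\V$-functor and its
underlying map. The $\V$-functors from $\X$ to $\Y$ form a $\V$-category
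$[\X,\Y]$, whose distances we write as
\[
d(f,g)=\bigwedge_{x\in X}\Y(fx,gx).
\]
It is immediate that, whenever the composites are defined,
\begin{equation}\label{eq:comp}
d(f,g)\le d(f\cdot h,g\cdot h),\qquad d(f,g)\le d(k\cdot f,k\cdot g).
\end{equation}

\medskip\noindent
The homs $[\X,\Y]$ enrich the category $\Vcat$ over itself. An endofunctor $G$
is a \emph{$\Vcat$-functor} if $d(f,g)\le d(Gf,Gg)$ for all parallel $f,g$.
Since $\V$-functors are determined by their underlying maps, $\Vcat$-naturality
is ordinary naturality.

\medskip\noindent
The \emph{discrete} $\V$-category $DS$ on a set $S$ has self-distances $e$ and
all other distances $\bot$. Ordinary categories, $\Set$ among them, are
enriched by giving them discrete homs, so that an enriched functor out of one
is just an ordinary functor. The objects of $[DS,\X]$ are \emph{all} maps
$S\to X$. To keep $\X$ visible, we write their distances as
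\[
d_\X(u,v)=\bigwedge_{s\in S}\X(us,vs).
\]

\subsection{Weighted colimits and Kan extensions}

Let $\mathbb A$ be an ordinary category, and let $W:\mathbb A^\op\to\Vcat$ and
$F:\mathbb A\to\Vcat$ be functors. A \emph{$W$-weighted cocone} from $F$ to
$\Y$ is a family of $\V$-functors $\tau_a:Wa\to[Fa,\Y]$ that is natural:
\[
\tau_a(Wh(w))=\tau_b(w)\cdot Fh\qquad\text{for $h:a\to b$ and $w\in Wb$.}
\]
With the distances $\bigwedge_{a,w}d(\tau_a(w),\tau'_a(w))$, the cocones form
the possibly large $\V$-category
\[
\Coc(W,F;\Y)=[\mathbb A^\op,\Vcat](W,[F-,\Y]).
\]
A \emph{colimit} $W*F$ is a $\V$-category equipped with isomorphisms
$[W*F,\Y]\cong\Coc(W,F;\Y)$, natural in $\Y$.

\begin{defi}\label{def:Lan}
A \emph{$\Vcat$-enriched left Kan extension} $\Lan_DH$ of $H:\Set\to\Vcat$
along $D$ is a $\Vcat$-functor $H^\sharp:\Vcat\to\Vcat$ equipped with
isomorphisms
\[
[H^\sharp\X,\Y]\cong\Coc([D-,\X],H;\Y),
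\]
natural in $\X$ and $\Y$. Its \emph{unit} $\alpha_S:HS\to H^\sharp DS$ is
$\tau_S(1_S)$, where $\tau$ is the cocone corresponding to the identity of
$H^\sharp DS$.
\end{defi}

\noindent
This is the pointwise notion $H^\sharp\X\cong[D-,\X]*H$ of
\cite[Definition~2.18]{bkv}. It implies the bijection between transformations
$H^\sharp\to K$ and $H\to KD$ \cite[Section~4.3]{kelly}, which we shall not use.

\subsection{The nerve of a $\V$-category}

The objects of the category $\mathbb N$ are the elements $r\in\V$ and one
further object $\extra$. Its non-identity arrows are
$\delta^r_0,\delta^r_1:r\to\extra$. The \emph{nerve} $F_\X:\mathbb N\to\Set$ of
a $\V$-category $\X$ sends these arrows to the two projections
\[
p^r_0,p^r_1:X_r=\{(x',x)\mid r\le\X(x',x)\}\longrightarrow X.
\]
The weight $N:\mathbb N^\op\to\Vcat$ sends $\delta^r_i$ to the $\V$-functor
$\One\to\Two_r$ with value $i$. Here $\One=D\{0\}$, and $\Two_r$ has objects
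$0,1$, self-distances $e$, $\Two_r(0,1)=r$ and $\Two_r(1,0)=\bot$. Thus a
$\V$-functor $\Two_r\to\Z$ is a pair of objects with $r\le\Z(z_0,z_1)$.

\section{Extending functors along $D:\Set\to\Vcat$}

Throughout this section, $\V$ is any commutative quantale and $H:\Set\to\Vcat$
is any functor.

\subsection{The extension theorem}

We begin by naming the arrows that will turn out to be the cocones of both
colimits.

\begin{defi}
Let $\X$ be a $\V$-category with set of objects $X$. A $\V$-functor
$f:HX\to\Y$ is \emph{admissible} for $\X$ if
\begin{equation}\label{eq:adm}
d_\X(u,v)\le d(f\cdot Hu,f\cdot Hv)
\qquad\text{for all sets $S$ and all $u,v:S\to X$.}
\end{equation}
We write $\Adm_H(\X,\Y)$ for the full sub-$\V$-category of $[HX,\Y]$ on the
admissible arrows.
\end{defi}

\begin{lem}\label{lem:cocones}
There are isomorphisms of $\V$-categories, natural in $\Y$,
\[
\Coc([D-,\X],H;\Y)\ \cong\ \Adm_H(\X,\Y)\ \cong\ \Coc(N,HF_\X;\Y).
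\]
\end{lem}

\begin{proof}
Given a cocone $\tau$ on the left, put $f=\tau_X(1_X)$. Naturality along
$u:S\to X$ forces
\[
\tau_S(u)=f\cdot Hu.
\]
Conversely, this formula defines a natural family for every $\V$-functor
$f:HX\to\Y$, and \eqref{eq:adm} says precisely that all $\tau_S$ are
$\V$-functors.

\medskip\noindent
Given a cocone $\sigma$ on the right, put $f=\sigma_\extra(0)$. Naturality
amounts to $\sigma_r(i)=f\cdot Hp^r_i$, and this formula defines $\V$-functors
$\sigma_r$ precisely when
\begin{equation}\label{eq:small}
r\le d(f\cdot Hp^r_0,f\cdot Hp^r_1)\qquad\text{for all $r\in\V$.}
\end{equation}
Now \eqref{eq:adm} implies \eqref{eq:small}, because $r\le d_\X(p^r_0,p^r_1)$.
Conversely, assume \eqref{eq:small}, take $u,v:S\to X$ and put $r=d_\X(u,v)$.
Then $t(s)=(us,vs)$ defines a map $t:S\to X_r$, and \eqref{eq:comp} gives
\[
r\le d(f\cdot Hp^r_0\cdot Ht,\ f\cdot Hp^r_1\cdot Ht)=d(f\cdot Hu,f\cdot Hv).
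\]

\medskip\noindent
So both kinds of cocones correspond bijectively to admissible arrows, and both
bijections commute with postcomposition. In either case, the distance between
the cocones given by $f$ and $g$ is a meet of terms $d(f\cdot h,g\cdot h)$, in
one of which $h$ is the identity. By \eqref{eq:comp}, this meet is $d(f,g)$.
\end{proof}

\begin{thm}[Balan, Kurz and Velebil]\label{thm:Lan}
For every functor $H:\Set\to\Vcat$, the $\Vcat$-enriched left Kan extension
$H^\sharp=\Lan_DH$ exists, and $H^\sharp\X=N*(HF_\X)$ for every $\V$-category
$\X$.
\end{thm}

\begin{proof}
Let $H^\sharp\X$ have the objects of $HX$ and the distances
\begin{equation}\label{eq:meet}
H^\sharp\X(A',A)=\bigwedge\{\,\Y(fA',fA)\mid \Y\in\Vcat,\ f\in\Adm_H(\X,\Y)\,\}.
\end{equation}
This is the meet of a subset of $\V$, so it exists. For each admissible $f$,
the function $m(A',A)=\Y(fA',fA)$ satisfies the two axioms of a $\V$-category,
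as well as
\[
HX(A',A)\le m(A',A),\qquad d_\X(u,v)\le m(Hu(C),Hv(C))
\]
for all $u,v:S\to X$ and $C\in HS$. All four conditions pass to meets. Hence
$H^\sharp\X$ is a $\V$-category, and the identity on objects is an admissible
$\V$-functor $c_\X:HX\to H^\sharp\X$.

\medskip\noindent
By \eqref{eq:comp}, $k\cdot c_\X$ is admissible for every $\V$-functor
$k:H^\sharp\X\to\Y$. By \eqref{eq:meet}, every admissible arrow is of this
form. As $c_\X$ is the identity on objects,
\begin{equation}\label{eq:rep}
(-)\cdot c_\X:[H^\sharp\X,\Y]\longrightarrow\Adm_H(\X,\Y)
\end{equation}
is an isomorphism, natural in $\Y$. By Lemma~\ref{lem:cocones}, $H^\sharp\X$ is
therefore both $[D-,\X]*H$ and $N*(HF_\X)$.

\medskip\noindent
It remains to vary $\X$. For a $\V$-functor $g:\X\to\Z$, the arrow
$c_\Z\cdot Hg$ is admissible for $\X$, because
$d_\X(u,v)\le d_\Z(g\cdot u,g\cdot v)$ and $c_\Z$ is admissible for $\Z$. By
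\eqref{eq:rep} there is a unique $H^\sharp g$ with
$H^\sharp g\cdot c_\X=c_\Z\cdot Hg$, and uniqueness makes $H^\sharp$ a functor.
It is a $\Vcat$-functor by the admissibility of $c_\Z$, taken at $S=X$:
\[
d(g,g')=d_\Z(g,g')\le d(c_\Z\cdot Hg,c_\Z\cdot Hg')=d(H^\sharp g,H^\sharp g').
\]
Finally, the isomorphism required by Definition~\ref{def:Lan} sends $k$ to the
cocone $u\mapsto k\cdot c_\X\cdot Hu$. It is natural in $\X$ because
$H^\sharp g\cdot c_\X\cdot Hu=c_\Z\cdot H(g\cdot u)$.
\end{proof}

\noindent
This completes the proof of the extension theorem, and the rest of the paper
draws consequences. Note that $H^\sharp g$ acts on objects as $Hg$, and that
the unit is $\alpha_S=c_{DS}$.

\begin{rem}\label{rem:codomain}
The inequalities \eqref{eq:comp} hold in every $\Vcat$-category $\mathbb Y$, so
Lemma~\ref{lem:cocones} holds, with the same proof, for every
$H:\Set\to\mathbb Y$. The last paragraph of the proof of Theorem~\ref{thm:Lan}
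uses only \eqref{eq:rep}. Hence $\Lan_DH:\Vcat\to\mathbb Y$ exists if and only
if all the colimits $N*(HF_\X)$ exist in $\mathbb Y$, and it is then given by
them.
\end{rem}

\begin{cor}[{\cite[Proposition~3.6 and Corollary~3.9]{bkv}}]\label{cor:dense}
The functor $D$ is dense, that is, $\Lan_DD$ is the identity functor with the
identity as unit. The $\V$-functor $q_\X:DX\to\X$ that is the identity on
objects exhibits $\X$ as $N*(DF_\X)$.
\end{cor}

\begin{proof}
Let $H=D$. An arrow $f:DX\to\Y$ is admissible if and only if it is a
$\V$-functor $\X\to\Y$: take $S$ to be a singleton in one direction and use
\eqref{eq:comp} in the other. So \eqref{eq:meet} gives $D^\sharp\X=\X$ and
$c_\X=q_\X$.
\end{proof}

\noindent
For computations, the meet \eqref{eq:meet} can be rewritten as a join over
paths.

\begin{cor}[{cf.\ \cite[Corollary~3.10]{bkv}}]\label{cor:paths}
For objects $A',A$ of $HX$, put
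\[
w(A',A)=HX(A',A)\vee
\bigvee\{\,r\mid (A',A)=(Hp^r_0(C),Hp^r_1(C))\text{ for some }C\in HX_r\,\}.
\]
Then
\[
H^\sharp\X(A',A)=\bigvee w(A_0,A_1)\otimes\dots\otimes w(A_{n-1},A_n),
\]
where the join ranges over all $n\ge1$ and all sequences
$A'=A_0,A_1,\dots,A_n=A$.
\end{cor}

\begin{proof}
By \eqref{eq:small}, a map of objects $f:HX\to\Y$ is an admissible $\V$-functor
if and only if $w(A',A)\le\Y(fA',fA)$ for all $A',A$. Write $\bar w$ for the
join over paths. It satisfies $w\le\bar w$, and it is a $\V$-category structure
because $e\le w(A,A)$ and paths can be concatenated. So the identity map into
this structure is admissible, and $H^\sharp\X\le\bar w$ by \eqref{eq:meet}.
Conversely, $w\le H^\sharp\X$ since $c_\X$ is admissible, and the triangle
inequality gives $\bar w\le H^\sharp\X$.
\end{proof}

\subsection{When the unit is invertible}

For non-integral $\V$, the functors $H^\sharp D$ and $H$ may differ. Condition
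\eqref{eq:adm} shows that the only obstruction is the case $S=\emptyset$.

\begin{thm}[{cf.\ \cite[Theorem~3.20]{bkv}}]\label{thm:unit}
The unit $\alpha:H\to H^\sharp D$ is invertible if and only if every object of
$H\emptyset$ has self-distance $\top$.
\end{thm}

\begin{proof}
By \eqref{eq:rep}, $\alpha_X=c_{DX}$ is invertible if and only if $1_{HX}$ is
admissible for $DX$, that is, $d_{DX}(u,v)\le d(Hu,Hv)$ for all $u,v:S\to X$.
For $S\neq\emptyset$ this always holds, as the left-hand side is $e$ if $u=v$
and $\bot$ otherwise. For $S=\emptyset$ we have $u=v$, and the condition reads
$\top\le HX(Hu(C),Hu(C))$ for all $C\in H\emptyset$. The case $X=\emptyset$ is
the stated condition, and it implies the other cases because $Hu$ is a
$\V$-functor.
\end{proof}

\subsection{A characterisation theorem for arbitrary quantales}

In \cite[Theorem~3.23]{bkv}, the following result is derived from a density
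presentation, and so only for integral $\V$.

\begin{thm}\label{thm:char}
For a $\Vcat$-functor $G:\Vcat\to\Vcat$, the following conditions are
equivalent.
\begin{enumerate}
\item $G\cong\Lan_DH$ for some $H:\Set\to\Vcat$.
\item $G$ preserves the colimits $\X=N*(DF_\X)$ of Corollary~\ref{cor:dense}.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cocones}, applied to $GD$, condition (2) says that
\begin{equation}\label{eq:pres}
(-)\cdot Gq_\X:[G\X,\Y]\longrightarrow\Adm_{GD}(\X,\Y)
\end{equation}
is an isomorphism for all $\X$ and $\Y$. If so, comparison with \eqref{eq:rep}
gives isomorphisms $(GD)^\sharp\X\cong G\X$ carrying $c_\X$ to $Gq_\X$. They
are natural in $\X$ because $c$ and $q$ are. This proves (1).

\medskip\noindent
Conversely, let $G=H^\sharp$. The functors $GD$ and $H$ agree on underlying
sets and maps. Hence a $\V$-functor $f:GDX\to\Y$ lies in $\Adm_{GD}(\X,\Y)$ if
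and only if $f\cdot\alpha_X$ lies in $\Adm_H(\X,\Y)$. By \eqref{eq:rep}, this
happens if and only if the map $f$ is a $\V$-functor $G\X\to\Y$. Since $Gq_\X$
is the identity on objects, \eqref{eq:pres} is an isomorphism.
\end{proof}

\section{Conclusion}

The extension theorem rests on two facts about maps from sets into a
$\V$-category $\X$. Every such map factors through $1_X$, and every pair of
them at distance $r$ factors through the projections of $X_r$. The first fact
reduces a cocone over all of $\Set$ to a single arrow. The second reduces the
conditions on that arrow to those imposed by the nerve. Neither fact involves
the functor $H$, its codomain or the integrality of $\V$, which explains why
the comparison of cocones needs no assumption on any of them.

\end{document}
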